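\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gain}{\mbox{\sc Gain}}
\newcommand{\loss}{\mbox{\sc Loss}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\title{Depth of Mixed-Integer Centerpoints:\\ Oertel's Conjecture Fails for Every Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oertel conjectured that every convex body in $\R^{n+d}$ has a point of
$\Z^n\times\R^d$ such that each halfspace containing the point holds at
least a $1/(e2^n)$ fraction of the body's mixed-integer volume. We show
that this is false, and that it stays false when $1/e$ is replaced by any
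positive constant. For every $\epsilon>0$ and all large enough $n$ and
$d$, we construct a polytope in which every mixed-integer point lies in a
halfspace holding at most an $\epsilon 2^{-n}$ fraction. Thus the factor
$2^{-n}$ for integer variables and Gr\"unbaum's constant for continuous
variables do not multiply, even up to a constant.

The construction uses an extremal fact resembling one that Aggarwal, Goel and
Mehta used for monotone hazard rate distributions: among log-concave
profiles with prescribed end values, a truncated exponential is pointwise
extremal. Such profiles let us add volume to a body repeatedly without
raising its depth. We also prove that every polytope is a face of a
polytope that meets all parity classes of the lattice and whose other
lattice points are all vertices.
\end{abstract}

\section{Introduction}

A cutting plane method keeps a convex region that contains an optimal
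solution. It queries a point and discards a halfspace containing that
point. Its progress is governed by the \emph{depth} of the point, which is
the least volume that such a halfspace can hold. With only continuous
variables, some point has depth at least a $1/e$ fraction of the volume.
With $n$ integer variables and no continuous ones, the right fraction is
$2^{-n}$.

What happens when both kinds of variables are present? Oertel~\cite{oertel}
conjectured that the two fractions multiply. The main interest of the
conjecture lies in its order of magnitude. A guarantee of $c2^{-n}$, for
any constant $c>0$, would remove a factor $d$ from the centerpoint bound on
the oracle complexity of mixed-integer convex optimization~\cite{bo,bjkm}.

In this paper we show that there is no such constant. We start from any
example and attach a very large number of very light fibers to copies of
it. Convexity then forces further fibers halfway between the old ones and
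the new ones. We make the volumes decay exponentially along the way, which
keeps the halfway fibers as light as convexity permits. Each round adds a
fixed amount of volume per parity class and keeps the depth bounded, so we
can repeat it as often as we like.

\subsection{Model}

We write points of $\R^n\times\R^d$ as $(z,y)$, and call $z$ the
\emph{integer coordinates} and $y$ the \emph{continuous coordinates}. Let
$C$ be a compact convex set in this space. Its \emph{base} is its
projection to $\R^n$, and its \emph{sites} are the lattice points of the
base. The \emph{fiber} over a site $z$ is $C_z=\{y:(z,y)\in C\}$. The
\emph{mixed-integer volume} of $C$ is
\[
\mu(C)=\sum_{z\in\Z^n}\vol_d(C_z).
\]
The \emph{depth} of a point $q\in\Z^n\times\R^d$ is the infimum of
$\mu(C\cap H)$ over all closed halfspaces $H$ containing $q$. It is zero if
$q\notin C$. We write $\delta(C)$ for the supremum of the depth over
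$\Z^n\times\R^d$.

A \emph{parity class} is a coset of $2\Z^n$ in $\Z^n$. We write $P(C)$ for
the number of parity classes that contain a site of $C$, so $P(C)\le2^n$.

\subsection{Centerpoints: Gr\"unbaum and Oertel}

For $n=0$, Gr\"unbaum~\cite{grunbaum} proved that
$\delta(C)\ge(\frac{d}{d+1})^d\mu(C)\ge\mu(C)/e$. The first inequality is
tight for a simplex. For the product of $[0,1]^n$ with a simplex, the ratio
$\delta/\mu$ is therefore $2^{-n}(\frac{d}{d+1})^d$. Oertel proposed that
this example is the worst one \cite[Conjecture 4.1.20]{oertel}. The
following slightly weaker form is stated in \cite[Conjecture 2.3]{cb}.

\begin{conjecture}[Oertel]
Every convex body $C\subset\R^{n+d}$ satisfies
$\delta(C)\ge\mu(C)/(e2^n)$.
\end{conjecture}

\subsection{Related Work}

Oertel~\cite{oertel} and Basu and Oertel~\cite{bo} proved that
$\delta(C)\ge\mu(C)/(2^n(d+1))$. They used the fact that the Helly number of
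$\Z^n\times\R^d$ is $2^n(d+1)$~\cite{hoffman,aw}. The factor $2^n$ goes
back to Doignon~\cite{doignon}. It comes from the observation that two
points of one parity class have an integral midpoint, and this observation
also guides our construction.

The conjecture is known for bodies with a large base. Basu and
Oertel~\cite{bo} proved it when the lattice width is exponentially large.
Cristi and Salas~\cite{cs} proved it when the base contains a Euclidean
ball of radius $1178\,d^2n^{3/2}$. Cheng and Basu~\cite{cb} proved it when
the base contains an $\ell_\infty$ ball of radius $3e(n+d)$, and they list
the general case as open. See also their work on three planar
bodies~\cite{cb3}.

Basu, Jiang, Kerger and Molinaro~\cite{bjkm} place the first-order oracle
complexity of mixed-integer convex optimization between $\Omega(2^ndL)$ and
$O(2^nd(n+d)L)$, where $L$ is logarithmic in the size and accuracy
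parameters. They point to Oertel's conjecture as a way to close the gap.

A similar extremal profile appears in auction theory. Aggarwal, Goel and
Mehta~\cite{agm} group the distributions with monotone hazard rate, that
is, with log-concave tail, by their reserve price and the value of the tail
there. In each group a truncated exponential is pointwise extremal. By
comparing a gain with a loss on this extremal member, they show that no
constant number of extra bidders lets the revenue-optimal auction match the
efficient one. Our extremal profile
(Lemma~\ref{lem:profile}) and comparison of gain with loss
(Section~\ref{sec:gain}) resemble theirs in form. The lattice constructions in
Sections~\ref{sec:sparse} and~\ref{sec:dense} have no counterpart there.
They make frequent use of the standard Cayley construction, which places
polytopes over the vertices of another polytope.

\subsection{Our Results}

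\begin{itemize}
\item \emph{Amplification (Theorem~\ref{thm:sparse}):} There are polytopes
$C$ with $\delta(C)\le1$ and with $\mu(C)/P(C)$ arbitrarily large.

\item \emph{Completion (Theorem~\ref{thm:complete}):} Every polytope is a
face of a higher-dimensional polytope that meets every parity class, and
whose lattice points outside that face are all vertices. This allows us to
replace $P(C)$ by $2^n$.

\item \emph{No constant suffices (Theorem~\ref{thm:main}):} For every
$\epsilon>0$ and all large enough $n$ and $d$, some full-dimensional
polytope $C\subset\R^{n+d}$ has $\delta(C)<\epsilon2^{-n}\mu(C)$.
\end{itemize}

The dimensions in our examples are enormous, and we have not tried to
reduce them. We do not decide the conjecture for small $n$. Also, our
result concerns the volume removed by one cut. It does not give a new lower
bound on oracle complexity.

\subsection*{Outline of the paper:}
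Section~\ref{sec:setup} collects the common tools.
Section~\ref{sec:sparse} builds examples whose volume is large compared
with the number of parity classes that they use. Section~\ref{sec:dense}
fills the lattice with copies of such an example and derives the main
theorem.

\section{Basic Setup}
\label{sec:setup}

To bound the depth of $q$ from above, we give an affine function $h$ with
$h(q)\ge0$ and bound $\mu(C\cap\{h\ge0\})$. Allowing constant functions
does not change the infimum. The notation $\Lambda\gg\Lambda'\gg1$ means
that we first choose $\Lambda'$ large enough and then choose $\Lambda$
large enough.

\begin{lemma}\label{lem:face}
Let $C$ be a polytope, and let $C'$ be the part of $C$ over a face of its
base. The depth in $C$ of a mixed-integer point of $C'$ is at most its
depth in $C'$.
\end{lemma}
\begin{proof}
Let $\psi(z)$ be an affine function that is zero on the face and negative
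on the rest of the base. There are finitely many sites, and $C$ is bounded.
So for any affine $h$ and large $\Lambda$, the function $h+\Lambda\psi$ is
negative on all fibers over sites outside the face. It equals $h$ on $C'$.
\end{proof}

Taking the product with $[0,1]$ in a new integer coordinate therefore
doubles $\mu$ and does not increase $\delta$. Doing so in a new continuous
coordinate preserves $\mu$ and does not increase $\delta$.

By the Brunn--Minkowski inequality, fiber volumes along a segment of the
base form a log-concave function. Consider the class of log-concave
profiles on $[0,1]$ that start at $1$ and end at $a<1$. By the definition
of log-concavity, its pointwise lowest member is the truncated exponential
$t\mapsto a^t$. The middle fiber thus has volume at least $\sqrt a$. We
need a polytope that comes close to this extremal value, and a frustum
joining $[0,1]^D$ to $[0,s]^D$ does so.

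\begin{lemma}\label{lem:profile}
For every $a\in(0,1)$ there are an integer $D\ge1$ and $s\in(0,1)$ with
\[
s^D=a\qquad\text{and}\qquad\Bigl(\frac{1+s}{2}\Bigr)^D\le2\sqrt a .
\]
\end{lemma}
\begin{proof}
Put $s=a^{1/D}$. Then
$(\frac{1+s}{2})^D=\sqrt a\,\cosh^D(\frac{\ln a}{2D})$, which tends to
$\sqrt a$ as $D\to\infty$.
\end{proof}

We will twice use coordinates $u\in\R^\Sigma$ indexed by the nodes of a
finite rooted forest $\Sigma$. The \emph{path} of a node $\sigma$ consists
of $\sigma$ and its ancestors. The \emph{level} of $\sigma$ is the number
of nodes on its path. Writing $e_\sigma$ for a unit vector, we set
\[
v_\sigma=\sum_{\nu\text{ on the path of }\sigma}e_\nu,
\qquad p_\sigma=v_\sigma+e_\sigma .
\]
If $\sigma$ has parent $\nu$, then $p_\sigma\equiv v_\nu\pmod2$ and
$v_\sigma=(v_\nu+p_\sigma)/2$. The same holds for a root with $0$ in place
of $v_\nu$.

\section{Counting only the classes in use}
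\label{sec:sparse}

In this section we measure volume against $P(C)$ in place of $2^n$. A new
fiber is then free if its site lies in a class that is already in use. The
difficulty is that two sites in one class force a site at their midpoint,
and this site may be deep. We first build sets that have many points in
each class and yet have no deep point.

\subsection{Lattice sets with small caps}

\begin{lemma}\label{lem:caps}
For every integer $K\ge1$ there are an integer $g$ and nonempty sets
$A\subseteq G\subseteq\{0,1,2\}^g$ with the following properties.
\begin{enumerate}
\item[(a)] $A\subseteq\{0,1\}^g$, and every point of $G$ is congruent
modulo $2$ to a point of $A$.
\item[(b)] $\conv G\cap\Z^g=G$.
\item[(c)] Every $w\in G$ has an affine function $\varphi_w$ that vanishes
at $w$ and is nonnegative at no more than $K$ points of $G$. If $w\in A$,
then $\varphi_w<0$ on $A\setminus\{w\}$.
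\item[(d)] $|G|\ge K|A|/2$.
\end{enumerate}
Moreover, $\mathcal M=\frac12(\conv A+\conv G)$ satisfies
$\mathcal M\cap\Z^g=A$.
\end{lemma}
\begin{proof}
The last claim follows from (a) and (b). Indeed,
$A\subseteq\mathcal M\subseteq\conv G\cap[0,3/2]^g$, so a lattice point of
$\mathcal M$ is a $0/1$ vector of $G$, and such a vector is in $A$. Note
also that $\mathcal M$ contains every convex combination that puts weight
at most $1/2$ on $G$ and the remaining weight on $A$.

We use induction on $K$, starting with $A=G=\{0\}$. Suppose that $A,G$ work
for $K$. Let $\Sigma$ be the tree of words over the alphabet $A$ of lengths
$0,\dots,K-1$, ordered by prefix. A word of length $i-1$ has level $i$. We
use coordinates $(x,u)$,where $x=(x_1,\dots,x_K)\in(\R^g)^K$ and $u\in\R^\Sigma$. For $\sigma$ of
level $i$, define
\[
A_\sigma=\{\sigma\}\times A\times A^{K-i}\times\{v_\sigma\},\qquad
G_\sigma=\{\sigma\}\times G\times A^{K-i}\times\{p_\sigma\}.
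\]
Here $\sigma$ fills the first $i-1$ blocks of $x$. Let
\[
A'=(A^K\times\{0\})\cup\bigcup_\sigma A_\sigma,\qquad
G'=A'\cup\bigcup_\sigma G_\sigma .
\]
We check that $A',G'$ work for $K+1$.

\emph{Properties (a) and (d).} Reducing a point of $G_\sigma$ modulo $2$
gives a point of $A_\nu$, where $\nu$ is the parent of $\sigma$. If
$\sigma$ is the root, it gives a point of $A^K\times\{0\}$. Next,
$|A'|=(K+1)|A|^K$ and $|G'|=|A'|+K|G||A|^{K-1}$. Hence
\[
\frac{|G'|}{|A'|}\ge1+\frac{K^2}{2(K+1)}\ge\frac{K+1}{2}.
\]

\emph{Property (b).} Write a lattice point $(x,u)$ as a convex combination
of points of $G'$. If some $u_\sigma=2$, only points of $G_\sigma$ are
used, and $(x,u)\in G_\sigma$ by (b) for $G$. So suppose that $u$ is a
$0/1$ vector.

Let $\lambda_j$ be the total weight on the sets $G_\sigma$ with $\sigma$ of
level $j$. The coordinates of level $j$ sum to $2$ on these sets, and to at
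most $1$ on the rest of $G'$. If they sum to $2$ at $u$, then
$\lambda_j=1$. In that case $(x_1,\dots,x_{j-1})$ is an integral average of
the $0/1$ vectors $\sigma$ in use. So only one $\sigma$ is used and
$u_\sigma=2$, a contradiction. Thus $u$ has at most one nonzero coordinate
on each level. Its support is closed under taking ancestors, so $u=0$ or
$u=v_\sigma$ for some $\sigma$. Also $\lambda_j\le1/2$ for every $j$, so
$x_j\in\mathcal M\cap\Z^g=A$. This settles the case $u=0$.

Let $u=v_\sigma$ with $\sigma=(w_1,\dots,w_{i-1})$, and fix $j<i$. We must
show that $x_j=w_j$. The coordinate of $u$ indexed by $(w_1,\dots,w_j)$
equals $1$. So the points of $G'$ at which this coordinate is positive carry
weight at least $1/2$. Each of them has $w_j$ in block $j$, and its
coordinates of level $j$ sum to $1$. It follows that $2\lambda_j+1/2\le1$,
that is, $\lambda_j\le1/4$. Remove a total weight of exactly $1/2$ from
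these points and double all remaining weights. This expresses $2x_j-w_j$ as
a convex combination with weight at most $1/2$ on $G$ and the rest on $A$.
So $2x_j-w_j\in\mathcal M\cap\Z^g=A$. The lattice point $x_j$ is now the
midpoint of two $0/1$ vectors, which must be equal. Hence $x_j=w_j$, and
$(x,u)\in A_\sigma$.

\emph{Property (c).} Take $\Lambda\gg\Lambda'\gg1$, and let $i$ denote the
level of $\sigma$. For a point $(w,p_\sigma)\in G_\sigma$, use
\[
\Lambda(u_\sigma-2)+\Lambda'\sum_{j>i}\varphi_{w_j}(x_j)+\varphi_{w_i}(x_i).
\]
It is nonnegative at no more than $K$ points of $G'$. For a point $(w,0)$,
use $-\Lambda\sum_\nu u_\nu+\sum_j\varphi_{w_j}(x_j)$, which is negative at
all other points of $G'$. For a point $(w,v_\sigma)\in A_\sigma$, use
\[
h=-\Lambda\!\!\sum_{\nu\text{ off the path of }\sigma}\!\!u_\nu
+\Lambda'\sum_{j>i}\varphi_{w_j}(x_j)+\varphi_{w_i}(x_i)+\eta(u_\sigma-1),
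\]
where $\eta>0$ is smaller than the absolute value of every negative value
of $\varphi_{w_i}$ on $G$.

Let $(x,u)\in G'$ have $h\ge0$. Then $u$ is supported on the path of
$\sigma$. So $x_j\in A$ for $j>i$, and the second term forces $x_j=w_j$ for
these $j$. There are three cases.
\begin{itemize}
\item If $u_\sigma=0$, then $x_i\in A$ and $h\le-\eta$, which is
impossible.
\item If $u_\sigma=1$, then $(x,u)\in A_\sigma$ and
$h=\varphi_{w_i}(x_i)$. So $(x,u)=(w,v_\sigma)$.
\item If $u_\sigma=2$, then $(x,u)\in G_\sigma$ and
$\varphi_{w_i}(x_i)\ge0$. There are at most $K$ such points.
\end{itemize}
Thus $h\ge0$ at no more than $K+1$ points of $G'$, and $(w,v_\sigma)$ is
the only one of them in $A'$.
\end{proof}

\subsection{Adding light fibers}

Let $E\subset\R^n\times\R^d$ be a polytope with $n,d\ge1$, $\mu(E)>0$ and
$\delta(E)\le1$. Put $P=P(E)$ and $\rho=\mu(E)/P$. Let
$V\subseteq\{0,1\}^n$ be the set of residues of its sites modulo $2$, so
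$|V|=P$. We build a polytope $E'$ with $\delta(E')\le1$ and a larger value
of $\rho$.

The new polytope has $N$ \emph{arms}. Each arm carries copies of $E$ at one
end, and light fibers arranged like $G$ at the other end. The two ends use
the same parity classes. All arms cross in a common middle, which uses few
further classes. A middle site can be surrounded by light fibers from many
arms. We add continuous coordinates that let a halfspace ignore all arms
but one. These coordinates enlarge the middle fibers, and the factor
$\sqrt a$ from Lemma~\ref{lem:profile} pays for this.

We choose the parameters in the following order.
\begin{enumerate}
\item Choose an integer $b\ge2^{n+4}(\rho+1/4)$. Let $\tau_1,\dots,\tau_N$
be the vectors in $\{0,1,2\}^b$ with exactly one entry equal to $2$, so
$N=b2^{b-1}$. Each $\tau_j$ is a vertex of their convex hull, since the
face on which a given entry equals $2$ is a cube. Fix an affine function
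$\alpha_j$ that vanishes at $\tau_j$ and is positive on the rest of this
hull.

\item Choose an integer $R\ge1$ with $E\subseteq[-R,R]^{n+d}$, and put
\[
\Gamma=2P\,3^b(2R+1)^{n+d}(N+1)^N,\qquad K=2\Gamma^2,\qquad a=\frac1{2K}.
\]
Then $Ka=1/2$ and $\Gamma\sqrt a=1/2$.

\item Take $A,G$ from Lemma~\ref{lem:caps} for this $K$. Take $D,s$ from
Lemma~\ref{lem:profile} for this $a$.
\end{enumerate}

For $j=1,\dots,N$ and $x=(x_1,\dots,x_N)\in(\R^g)^N$, let
\[
G_j=A^{j-1}\times G\times A^{N-j},\qquad
\iota_j(x)=(\tau_j,\;x,\;\tau_j\otimes x).
\]
Here $\tau\otimes x$ is the list of the $b$ vectors $\tau[k]\,x$, where
$\tau[k]$ is the $k$th entry of $\tau$. For fixed $j$, the map $\iota_j$ is
affine with integer coefficients.

In $\R^N$, define unit cubes $B_j=Ne_j+[0,1]^N$ and linear functions
$\theta_i(\xi)=\xi_i-\frac1N\sum_k\xi_k$. They satisfy
\begin{equation}\label{eq:theta}
\sum_i\theta_i=0,\qquad \theta_i\le N+1\text{ on }B_i,\qquad
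\theta_i<0\text{ on }B_j\text{ for }j\ne i.
\end{equation}
For the last inequality, note that $\xi_i\le1$ and
$\sum_k\xi_k\ge N+\xi_i$ on $B_j$.

\begin{definition}[The polytope $E'$]
The integer coordinates are
\[
t\in\R^N,\quad c\in\R^V,\quad z\in\R^n,\quad \tau\in\R^b,\quad
x\in\R^{gN},\quad x'\in(\R^{gN})^b .
\]
The continuous coordinates are $y\in\R^d$, $\xi\in\R^N$ and
$\omega\in\R^D$. For $j=1,\dots,N$ and $r\in V$, define a \emph{heavy
piece} $H_j$ and a \emph{light piece} $L_{j,r}$ as the products of the sets
in the following rows.
\[
\begin{array}{c|cccccc}
 & t & c & (z,y) & (\tau,x,x') & \xi & \omega\\ \hline
H_j & \{e_j\} & \{0\} & E & \iota_j(\conv A^N) & B_j & [0,1]^D\\[2pt]
L_{j,r} & \{-e_j\} & \{2e_r\} & \{r\}\times[0,1]^d & \iota_j(\conv G_j)
& B_j & [0,s]^D
\end{array}
\]
Arm $j$ consists of $H_j$ and all $L_{j,r}$. The polytope $E'$ is the
convex hull of all the pieces.
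\end{definition}

\begin{lemma}\label{lem:sites}
Every site of $E'$ is of one of three kinds.
\begin{itemize}
\item \emph{Heavy sites} have $t=e_j$. They are the sites of $H_j$, with
the same fibers. In particular, $x\in A^N$.
\item \emph{Light sites} have $t=-e_j$. They are the sites of the pieces
$L_{j,r}$, with the same fibers. In particular, $x\in G_j$ and the fiber
has volume $a$.
\item \emph{Middle sites} have $t=0$, $c=e_r$ for some $r\in V$, and
$x\in A^N$.
\end{itemize}
Every site satisfies $x'=\tau\otimes x$. For each $w\in A^N$, the fibers
over the middle sites with $x=w$ have total volume at most $1/2$.
\end{lemma}
\begin{proof}
We have $\|t\|_1\le1$ on $E'$, so a site has $t=\pm e_j$ or $t=0$. The part
of $E'$ with $t=e_j$ is $H_j$. The part with $t=-e_j$ is the convex hull of
the $L_{j,r}$ over $r\in V$. There $z$ is an average of $0/1$ vectors, so
an integral $z$ forces a single $r$. Lemma~\ref{lem:caps}(b) then gives
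$x\in G_j$.

Consider a point of $E'$ over a site with $t=0$, and write it as a convex
combination of points of the pieces. In arm $j$, the heavy piece and the
light pieces carry equal weight, say $\lambda_j/2$ each, where
$\sum_j\lambda_j=1$. So $c$ is a nonnegative integer vector with sum $1$,
that is, $c=e_r$. Moreover
\[
(\tau,x,x')=\sum_j\lambda_j\,\iota_j(x^j)\qquad
\text{for some }x^j\in\mathcal M^N .
\]
By Lemma~\ref{lem:caps}, $x\in A^N$. The $k$th vector of $x'$ is
$x'[k]=\sum_j\lambda_j\tau_j[k]\,x^j$. It equals $0$ if $\tau[k]=0$, and it
equals $2x$ if $\tau[k]=2$. If $\tau[k]=1$, then both
\[
x'[k]\qquad\text{and}\qquad 2x-x'[k]=\sum_j\lambda_j(2-\tau_j[k])\,x^j
\]
are convex combinations of the $x^j$. So they are lattice points of
$\mathcal M^N$, and hence $0/1$ vectors. Their midpoint $x$ is integral, so
both equal $x$. This proves that $x'=\tau\otimes x$.

Once $x$ is fixed, a middle site is determined by $r$, $\tau$ and $z$.
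There are at most $P\,3^b(2R+1)^n$ choices. Exactly half of the weight is
on light pieces, so each of these fibers is contained in
\[
[-R,R]^d\times[0,N+1]^N\times[0,(1+s)/2]^D .
\]
By Lemma~\ref{lem:profile}, their total volume is at most
$\Gamma\sqrt a=1/2$.
\end{proof}

\subsection{Upper bound on the depth}

\begin{lemma}\label{lem:depth}
$\delta(E')\le1$.
\end{lemma}
\begin{proof}
Let $q$ be a mixed-integer point of $E'$.

Suppose that $q$ is over a heavy site. Fixing $t=e_j$ and then $x\in A^N$
defines a face of the base. Over it lies a copy of
$E\times B_j\times[0,1]^D$. By Lemma~\ref{lem:face}, the depth of $q$ is at
most $\delta(E)\le1$.

Suppose that $q$ is over a light site with $x=w$. Fixing $t=-e_j$, then
$z$, and then the blocks $x_k$ for $k\ne j$ defines a face of the base. Its
sites form a copy of $G$. The function $\varphi_{w_j}(x_j)$ is nonnegative
on at most $K$ of its fibers, so the depth is at most $Ka=1/2$.

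Now suppose that $q$ is over a middle site with $c=e_r$ and $x=w$. By
\eqref{eq:theta}, there is an $i$ such that $\theta_i(\xi)\ge0$ at $q$.
Define
\[
\Psi=\sum_{j\ne i}\alpha_j(\tau)\,\varphi_{w_j}(x_j)-\sum_{r'\ne r}c_{r'} .
\]
To make $\Psi$ affine, expand the products and replace each entry of
$\tau\otimes x$ by the corresponding entry of $x'$. By
Lemma~\ref{lem:sites}, this does not change the value at any site.

At every site, each term $\alpha_j(\tau)\varphi_{w_j}(x_j)$ is nonpositive.
Indeed, $\alpha_j(\tau)\ge0$, and $x_j\in A$ unless the site is a light
site of arm $j$, where $\alpha_j(\tau)=0$. Hence $\Psi\le0$ at all sites,
with equality only if all its terms vanish. For
$\Lambda\gg\Lambda'\gg1$, put
\[
h=\Lambda\Psi+\Lambda'\varphi_{w_i}(x_i)+\theta_i(\xi)-(N+2)t_i .
\]
Then $h(q)\ge0$. The set $\{h\ge0\}$ can meet a fiber only if its site
satisfies
\begin{equation}\label{eq:survive}
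\Psi=0\qquad\text{and}\qquad\varphi_{w_i}(x_i)\ge0 .
\end{equation}

First consider the light sites of arm $i$. Here $\alpha_j(\tau)>0$ for all
$j\ne i$. So \eqref{eq:survive} forces $c=2e_r$ and $x_j=w_j$ for $j\ne i$,
and it leaves at most $K$ choices of $x_i$. These sites contribute at most
$Ka=1/2$.

Every other site has $x_i\in A$. If it satisfies \eqref{eq:survive}, then
$x_i=w_i$, and $h=\theta_i(\xi)-(N+2)t_i$ on its fiber. There are three
cases.
\begin{itemize}
\item The site is a heavy site of arm $i$. Then $t_i=1$, and $h<0$ on the
fiber by \eqref{eq:theta}.
\item The site, of any kind, has $\tau=\tau_j$ for some $j\ne i$. Since
$\tau_j$ is a vertex, the fiber lies in the convex hull of arm $j$. So
$t_i=0$ and $\xi\in B_j$, and again $h<0$ by \eqref{eq:theta}.
\item The site is a middle site with $\tau\ne\tau_j$ for all $j\ne i$. Then
$\Psi=0$ forces $x=w$. By Lemma~\ref{lem:sites}, these sites contribute at
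most $1/2$.
\end{itemize}
Thus $\mu(E'\cap\{h\ge0\})\le1$.
\end{proof}

\subsection{The expression $\gain-\loss$}
\label{sec:gain}

It remains to compare the volume we have added with the parity classes we
have spent. The heavy sites carry volume $N|A|^N\mu(E)$. The light sites
carry volume
\[
NP|A|^{N-1}|G|\,a\ \ge\ NP|A|^N\frac{Ka}{2}\ =\ \frac14NP|A|^N .
\]
Therefore $\mu(E')\ge NP|A|^N(\rho+1/4)$.

The heavy sites use $NP|A|^N$ parity classes. By
Lemma~\ref{lem:caps}(a) and the definition of $V$, every light site is
congruent modulo $2$ to a heavy site. The class of a middle site is
determined by $r$, $x$, $z\bmod2$ and $\tau\bmod2$. So the middle sites use
at most $P|A|^N2^{n+b}$ classes. Since $N=b2^{b-1}$, we get
\[
P(E')\le NP|A|^N\Bigl(1+\frac{2^{n+1}}{b}\Bigr).
\]
Define
\[
\gain=\frac14,\qquad \loss=\Bigl(\rho+\frac14\Bigr)\frac{2^{n+1}}{b}.
\]
Our choice of $b$ gives $\loss\le1/8$. Hence
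\[
\frac{\mu(E')}{P(E')}\ \ge\ \frac{\rho+1/4}{1+2^{n+1}/b}
\ \ge\ \rho+\gain-\loss\ \ge\ \rho+\frac18 .
\]
By Lemma~\ref{lem:depth}, we can apply the construction again to $E'$. We
start from $E=\{0\}\times[0,1]\subset\R\times\R$, which has $\mu=P=1$ and
$\delta\le1$. After $k$ rounds we obtain the following.

\begin{theorem}[Amplification]\label{thm:sparse}
For every integer $k\ge0$ there is a polytope $C$ in some $\R^n\times\R^d$
with $P(C)\ge1$,
\[
\delta(C)\le1\qquad\text{and}\qquad\mu(C)\ge(1+k/8)\,P(C).
\]
\end{theorem}

\section{Extension to all parity classes}
\label{sec:dense}

The polytopes of Theorem~\ref{thm:sparse} use a tiny fraction of the $2^n$
parity classes, so they are not yet counterexamples. We will represent each
unused class by a vertex. Over a vertex we can place a fresh example
without affecting any depth.

\begin{definition}[Completion]
A \emph{completion} of a polytope $Z\subset\R^g$ is a polytope
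$Y\subset\R^g\times\R^k$, for some $k\ge0$, such that
\begin{itemize}
\item $Z\times\{0\}$ is a face of $Y$,
\item every parity class of $\Z^{g+k}$ contains a point of $Y$, and
\item every lattice point of $Y$ outside $Z\times\{0\}$ is a vertex of $Y$.
\end{itemize}
\end{definition}

Our completions are convex hulls of finite sets, whose elements we call
\emph{generators}. We analyze them one slice at a time, using the following
notion. A \emph{lattice cube} is an integer translate of $[0,1]^g$. We say
that a polytope $Z$ \emph{fits} a lattice cube $Q$ if
\begin{enumerate}
\item[(i)] every point of $Z$ is at $\ell_\infty$ distance less than $1$
from $Q$, and
\item[(ii)] for every vertex $q$ of $Q$, some affine function vanishes at
$q$ and is negative on $Z$ and on $Q\setminus\{q\}$.
\end{enumerate}
In this case the vertices of $Q$ are the only lattice points of
$\conv(Q\cup Z)$. Moreover, none of them is a convex combination of the
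other vertices and points of $Z$.

We use this as follows. Suppose that the generators in a slice are the
vertices of $Q$. Suppose also that, in every convex representation of a
point of the slice, the other generators average to a point of $Z$. If $Z$
fits $Q$, then every lattice point of the slice is a vertex of the whole
polytope. Note that any non-lattice point of $Q$ fits $Q$.

\begin{lemma}\label{lem:fit}
A nonempty polytope $Z\subset\R^g$ with no lattice point and with $\ell_1$
diameter less than $1/2$ fits some lattice cube.
\end{lemma}
\begin{proof}
For a vertex $q$ of a lattice cube $Q$, let $\psi_q$ be the affine function
that agrees with $-\|\cdot-q\|_1$ on $Q$. It is $1$-Lipschitz in the
$\ell_1$ norm. Fix $y\in Z$.

If $y$ is at $\ell_1$ distance at least $1/2$ from all lattice points, take
any $Q$ containing $y$. Then $\psi_q(y)\le-1/2$ for every vertex $q$, so
$\psi_q<0$ on $Z$.

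Otherwise, all of $Z$ is at $\ell_1$ distance less than $1$ from a lattice
point $q_0\notin Z$. Choose an affine $\psi$ with $\psi(q_0)=0$ and
$\psi<0$ on $Z$. After a small perturbation, all its linear coefficients
are nonzero. Let $Q$ be the lattice cube with vertex $q_0$ on which
$\psi\le0$. Then $\psi$ serves for $q_0$. Every other vertex $q$ has
$\psi_q(q_0)\le-1$, so $\psi_q<0$ on $Z$. Condition (i) holds in both
cases.
\end{proof}

\subsection{Completing the simplex of a forest}

For a finite rooted forest $\Sigma$, let
$T=\conv(\{0\}\cup\{p_\sigma:\sigma\in\Sigma\})$. The vectors $p_\sigma$
are linearly independent, so $T$ is a simplex. Two distinct nodes are
\emph{siblings} if they have the same parent or are both roots. For
siblings $\sigma,\sigma'$, we call the $0/1$ vector
$(p_\sigma+p_{\sigma'})/2=v_\sigma+e_{\sigma'}$ a \emph{fork}. Let
$U\subseteq\{0,1\}^\Sigma$ consist of $0$, all $v_\sigma$, and all forks.

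\begin{lemma}\label{lem:forest}
The lattice points of $T$ are the $p_\sigma$ and the points of $U$. In
particular, their residues modulo $2$ form the set $U$. The simplex $T$ has
a completion.
\end{lemma}
\begin{proof}
All the listed points lie in $T$, by taking midpoints. Conversely, let $u$
be a lattice point of $T$. If $u_\sigma=2$, then $u=p_\sigma$. Otherwise
$u$ is a $0/1$ vector whose support is closed under taking ancestors. If
the support has at most one node on each level, then $u=0$ or $u=v_\sigma$.
Suppose that it has two nodes $\sigma,\sigma'$ on one level. The
coordinates of that level sum to at most $2$ on the vertices of $T$, with
equality only at the $p_\nu$ of that level. So
$u=(p_\sigma+p_{\sigma'})/2$, and integrality makes $\sigma,\sigma'$
siblings.

Let $W=\{0,1\}^\Sigma\setminus U$. We add coordinates $f\in\R^W$, and let
$Y$ have the following generators:
\begin{itemize}
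\item the vertices of $T\times\{0\}$,
\item the points $(w,2e_w)$ for $w\in W$, and
\item the points $(q,f)$ with $q\in\{0,1\}^\Sigma$ and
$f\in\{0,1\}^W\setminus\{0\}$.
\end{itemize}
Then $T\times\{0\}$ is the face $f=0$, and $Y$ meets every parity class.

Consider a lattice point of $Y$ with $f\ne0$. If some $f_w=2$, it is the
vertex $(w,2e_w)$. Otherwise $f$ is a $0/1$ vector. Only generators whose
second part is supported within the support of $f$ can contribute. We
compare the coordinate sums of their second parts with that of $f$.

If $f$ has at least three ones, only the generators over $f$ contribute. If
$f=e_w+e_{w'}$, the other contributing generators average to the point
$(w+w')/2$, which fits $[0,1]^\Sigma$. If $f=e_w$, they average to a point
of $(T+w)/2$. So it suffices to show that $(T+w)/2$ fits $[0,1]^\Sigma$.

This set lies in $[0,3/2]^\Sigma$, which gives (i). For (ii), fix
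$q\in\{0,1\}^\Sigma$ with support $S$. For positive weights $\beta_\nu$ and
large $\Lambda$, consider
\[
\psi(u)=\sum_{\nu\in S}\beta_\nu(u_\nu-1)-\Lambda\sum_{\nu\notin S}u_\nu .
\]
It vanishes at $q$ and is negative on the rest of the cube. We must choose
the weights so that $\max_T\psi+\psi(w)<0$. We have $\psi(0)\le0$. If the
path of $\sigma$ leaves $S$, then $\psi(p_\sigma)\le-1$. There are three
cases.

\emph{Case 1: $q=v_\sigma$ for some $\sigma$.} Give $\sigma$ weight $1$ and
its ancestors weight $2$. Then $\psi(p_\sigma)=1$, and
$\psi(p_\nu)\le2-1=1$ for every ancestor $\nu$. So $\max_T\psi\le1$. Since
$w\notin U$, the vector $w$ either has a one outside $S$ or has a zero at
an ancestor of $\sigma$. So $\psi(w)\le-2$.

\emph{Case 2: $q$ is not of the form $v_\sigma$, and $q\ne w$.} Use unit
weights. If the path of $\sigma$ lies in $S$, it omits some node of $S$,
and so $\psi(p_\sigma)\le0$. Hence $\max_T\psi\le0$, while $\psi(w)\le-1$.

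\emph{Case 3: $q=w$.} Start with unit weights. All vertices of $T$ have
$\psi\le-1$, except for those $p_\sigma$ with $q=v_\sigma+e_\nu$ for some
$\nu$, where $\psi=0$. Two such nodes $\sigma$ would be siblings and would
make $q$ a fork. Since $q\notin U$, there is at most one. If there is one,
raise $\beta_\nu$ to $3/2$. Then $\max_T\psi\le-1/2$ and $\psi(w)=0$.
\end{proof}

\subsection{Completing any polytope}

To fill a missing class of a general polytope $Z$, we place a point of that
class at height $2$ in a new coordinate. This leaves a half-size copy of
$Z$ at height $1$, whose classes are now missing. We repeat the step until
the copies are small enough for Lemma~\ref{lem:fit}.

\begin{theorem}[Completion]\label{thm:complete}
Every nonempty polytope $Z\subset\R^g$ has a completion.
\end{theorem}
\begin{proof}
We may assume that $Z$ misses some parity class. Choose $\ell\ge1$ such
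that $2^{-\ell}Z$ has $\ell_1$ diameter less than $1/2$. Let $\Sigma$ be
the forest of words $\sigma=(r_1,\dots,r_k)$, ordered by prefix, such that
$1\le k\le\ell$, all $r_j\in\{0,1\}^g$, and $Z$ misses the class of $r_1$.
Write $r_\sigma$ for the last letter of $\sigma$. Define
\[
Z_\sigma=\tfrac12(Z_\nu+r_\sigma),
\]
where $\nu$ is the parent of $\sigma$, and $Z_\nu$ is read as $Z$ if
$\sigma$ is a root.

No $Z_\sigma$ contains a lattice point. Indeed, such a point $q$ would give
the lattice point $2q-r_\sigma\in Z_\nu$, in the class of $r_\sigma$. This
is impossible for a root by the choice of $r_1$, and for other nodes by
induction. By Lemma~\ref{lem:fit}, for each leaf $\sigma$ the set
$Z_\sigma$ fits a lattice cube $Q_\sigma$.

Let $Y_1\subset\R^g\times\R^\Sigma$ be generated by the vertices of the
following sets:
\begin{itemize}
\item $Z\times\{0\}$,
\item $\{(r_\sigma,p_\sigma)\}$ for every node $\sigma$,
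\item $Q_\sigma\times\{v_\sigma\}$ for every leaf $\sigma$, and
\item $[0,1]^g\times\{u\}$ for every fork $u$.
\end{itemize}
It projects onto the simplex $T$ of the forest, and $Z\times\{0\}$ is its
face $u=0$. We examine the slices over the other lattice points $u$ of $T$,
which Lemma~\ref{lem:forest} lists. Only generators whose second part is
supported within the support of $u$ can contribute.
\begin{itemize}
\item Over $p_\sigma$ there is only the vertex $(r_\sigma,p_\sigma)$.
\item Over $v_\sigma$, apart from the cube $Q_\sigma$ when $\sigma$ is a
leaf, only $Z\times\{0\}$ and the points $(r_\nu,p_\nu)$ along the path of
$\sigma$ contribute. Their relative weights are unique because $T$ is a
simplex, and they average to a point of $Z_\sigma$. So the slice has no
lattice point if $\sigma$ is not a leaf. If $\sigma$ is a leaf, its lattice
points are vertices of $Y_1$, since $Z_\sigma$ fits $Q_\sigma$.
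\item Over the fork of $\sigma$ and $\sigma'$, the coordinates of their
level have the largest possible sum, namely $2$. So only the cube,
$(r_\sigma,p_\sigma)$ and $(r_{\sigma'},p_{\sigma'})$ contribute. The last
two average to $(r_\sigma+r_{\sigma'})/2$, which fits $[0,1]^g$.
\end{itemize}
Hence all lattice points of $Y_1$ outside $Z\times\{0\}$ are vertices.

Next, $Y_1$ meets the class of $(r,u)$ for every $r\in\{0,1\}^g$ and
$u\in U$. For $u=0$, use $Z$ or a root. For $u=v_\sigma$ with $\sigma$ not
a leaf, use the child of $\sigma$ with last letter $r$. For leaves and
forks, use the cubes.

Finally, let $\widehat T$ be a completion of $T$, and let $X$ be the set of
its lattice points outside $T\times\{0\}$. Put
\[
Y=\conv\bigl((Y_1\times\{0\})\ \cup\ ([0,1]^g\times X)\bigr).
\]
A lattice point of $Y$ projects either into the face $T\times\{0\}$ of
$\widehat T$ or to a vertex in $X$. In the first case it lies in the face
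$Y_1\times\{0\}$ of $Y$. In the second case it is a vertex of a face of $Y$
that is a unit cube. The set $X$ meets every class that $T\times\{0\}$
misses, so $Y$ meets every class. Thus $Y$ is a completion of $Z$.
\end{proof}

\subsection{No constant suffices}

Fix $\epsilon>0$. By Theorem~\ref{thm:sparse}, there is a polytope $C$ with
$\delta(C)\le1$ and $\rho=\mu(C)/P(C)\ge2/\epsilon$. Let $Y\subset\R^m$ be
a completion of its base. After padding with zeros, we regard $C$ as a
subset of $\R^m\times\R^d$ whose base is a face of $Y$. Let $X$ be the set
of lattice points of $Y$ outside this face, and put $\gamma=P(C)/2^m>0$.
The set $X$ meets all the $(1-\gamma)2^m$ classes that $C$ does not use.

Define polytopes $C_j\subset\R^{mj}\times\R^d$ by $C_1=C$ and
\begin{align*}
C_{j+1}=\conv\bigl(&\{(z,z',y):(z,y)\in C,\ z'\in[0,1]^{mj}\}\\
&\cup\ \{(z,z',y):z\in X,\ (z',y)\in C_j\}\bigr).
\end{align*}
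At any site of $C_{j+1}$, the first block $z$ is a lattice point of $Y$. So
$z$ lies in the base of $C$, which is a face of $Y$, or $z$ is a vertex in
$X$. Over the former lies the product of $C$ with $[0,1]^{mj}$. Over each
of the latter lies a copy of $C_j$. Lemma~\ref{lem:face} and induction give
$\delta(C_j)\le1$ for all $j$.

The volumes satisfy $\mu(C_{j+1})=2^{mj}\mu(C)+|X|\,\mu(C_j)$. Writing
$\rho_j=\mu(C_j)/2^{mj}$, we get $\rho_1=\gamma\rho$ and
$\rho_{j+1}\ge\gamma\rho+(1-\gamma)\rho_j$. Therefore
\[
\rho_j\ge\bigl(1-(1-\gamma)^j\bigr)\rho .
\]
Choose $j$ with $(1-\gamma)^j<1/2$, and let $n=mj$. Then
$\mu(C_j)>2^n/\epsilon$ and $\delta(C_j)\le1$.

We check that $C_j$ is full-dimensional. By the same recursion, its sites
meet at least a fraction $1-(1-\gamma)^j>1/2$ of the parity classes. The
lattice points of a hyperplane meet at most half of them, since they
satisfy an equation with coprime integer coefficients. So the base has
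dimension $n$. Some fiber has dimension $d$, so $C_j$ has dimension $n+d$.

Taking products with $[0,1]$, as in Section~\ref{sec:setup}, extends the
example to all larger $n$ and $d$. This completes the proof of our main
result.

\begin{theorem}[No constant suffices]\label{thm:main}
For every $\epsilon>0$ there are $n_0$ and $d_0$ such that, for all
$n\ge n_0$ and $d\ge d_0$, there is a full-dimensional polytope
$C\subset\R^{n+d}$ with $\mu(C)>0$ in which every point of
$\Z^n\times\R^d$ lies in a closed halfspace $H$ with
\[
\mu(C\cap H)<\frac{\epsilon}{2^n}\,\mu(C).
\]
In particular, Oertel's conjecture is false, and it remains false when
$1/e$ is replaced by any positive constant.
\end{theorem}

\end{document}
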